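\documentclass[a4paper,reqno]{amsart}

\usepackage{lmodern,mathtools,amssymb,microtype}
\usepackage[shortlabels]{enumitem}
\setenumerate[1]{label=(\roman*)}
\usepackage[margin=1.26in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{convention*}{Convention}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\BDiff}{B\mathrm{Diff}}
\newcommand{\BlockDiff}{\widetilde{\mathrm{Diff}}}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\hAut}{\mathrm{hAut}}
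\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\MT}{\mathrm{MT}}
\newcommand{\rO}{\mathrm{O}}
\newcommand{\rG}{\mathrm{G}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\hq}{/\!\!/}

\title[A short proof of finiteness for diffeomorphism groups]{A short proof of finiteness for diffeomorphism groups of manifolds with finite fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bustamante, Krannich, and Kupers proved that $\BDiff(M)$ and its homotopy groups are of finite type whenever $M$ is a closed smooth manifold of dimension $2n\ge6$ with finite fundamental group. We give a much shorter proof from fewer ingredients. Surgery below the middle dimension, the Hurewicz theorem, and the fact that diffeomorphisms with disjoint supports commute replace the delooped Weiss fibre sequence, the study of automorphisms of tangential structures, and the pseudoisotopy theory of Hatcher--Wagoner and Igusa.
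\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\begin{convention*}
Manifolds are smooth, and $d=2n\ge6$. A higher homotopy group is called finitely generated if it is so as an abelian group.
\end{convention*}

Sullivan \cite{Sullivan} showed that the mapping class group of a closed simply connected manifold of high dimension differs from an arithmetic group only by finite groups. By Borel--Serre \cite{BorelSerre}, it therefore has the following property.

\begin{definition*}
A space is \emph{of finite type} if it has the weak homotopy type of a CW complex all of whose skeleta are finite. A discrete group is \emph{of finite type} if its classifying space is.
\end{definition*}

Finiteness of all higher homotopy groups of diffeomorphism groups came much later. Kupers \cite{Kupers} proved it for discs and for closed $2$-connected manifolds of dimension $\neq4,5,7$. Following an idea of Weiss \cite{WeissPontryagin}, he compared Galatius--Randal-Williams' computation of the stable homology of moduli spaces with embedding calculus. Bustamante, Krannich, and Kupers then carried this method over to finite fundamental groups. Our purpose is to give a simpler proof of their main result \cite[Theorem A]{BKK}.

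\begin{atheorem}[Bustamante--Krannich--Kupers]\label{thm:main}
Suppose that every component of a closed manifold $M$ of dimension $2n\ge6$ has finite fundamental group. Then $\BDiff(M)$ is of finite type, and so is the group $\pi_k(\BDiff(M))$ for each $k\ge1$.
\end{atheorem}

\subsection*{The argument}
By embedding calculus, finite generation of $\pi_k(\BDiff(M))$ for $k\ge2$ is unaffected by surgery on spheres of dimension $2,\dots,d-3$. Such surgeries turn $M$ into a manifold $W$ of large genus whose map to its tangential $1$-type is $n$-connected. The moduli space $X$ of copies of $W$ with this tangential structure has the homotopy groups of $\BDiff(W)$ up to finite groups, and its homology is finitely generated in a large range. Granting that $\pi_1(X)$ is of finite type, the Hurewicz theorem and induction show that the \emph{coinvariants} of $\pi_k(X)$ are finitely generated. On the other hand, modulo a finitely generated group, $\pi_k(X)$ comes from diffeomorphisms supported near the $2$-skeleton of $W$, while $\pi_1(X)$ acts through diffeomorphisms supported away from it. So little is lost in passing to coinvariants, and $\pi_k(X)$ is finitely generated. For $k=1$, the same reasoning controls the difference between isotopy and pseudoisotopy, and pseudoisotopy classes are accessible to surgery theory.

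\subsection*{Comparison with earlier work}
The proof in \cite{BKK} is the only earlier one known to us. We share four inputs with it: the stable homology of moduli spaces, embedding calculus, arithmeticity of groups of self-equivalences, and surgery theory with the finiteness theorems of Bass and Wall. Each is stated where it is needed. The following parts of that proof disappear.
\begin{enumerate}
\item The delooped Weiss fibre sequence, the monoids of self-embeddings, Malcev's theorem on solvable subgroups, the separate case of finite $\pi_2$, and the simultaneous induction on four statements through three spectral sequences \cite[Sections 1.1 and 5]{BKK}. Lemmas~\ref{lem:hurewicz} and~\ref{lem:commute} take their place.
\item The homotopy orbits $\Omega^\infty\MT\theta\hq\hAut(u)$ and the proof of their finiteness \cite[Section 3]{BKK}. Because of the choice of $W$, they never arise.
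\item The theorem of Hatcher--Wagoner and Igusa on pseudoisotopies, and Kuku's theorem that $K_2(\bZ[\pi])$ is finitely generated \cite[Section 2.2]{BKK}. We need only Hudson's theorem that concordance implies isotopy in codimension three.
\end{enumerate}

No result of \cite{BKK} is assumed, but several of its ideas are used. Section~\ref{sec:block} condenses the even-dimensional case of the argument of Sullivan and Triantafillou \cite{Triantafillou}, as corrected in \cite[Section 2]{BKK}. In particular, the idea of reading off Whitehead torsion from rational homology is taken from there, although a Zariski closure spares us the reduced norms. Proposition~\ref{prop:emb} is a known consequence of embedding calculus \cite[Proposition 4.5]{BKK}, and the isotopy in Lemma~\ref{lem:commute} is found as in \cite[Lemma 5.7]{BKK}. Surgery on $2$-spheres appears in \cite[Section 5.3]{BKK}, and Krannich--Kupers \cite{KKDisc} use a similar invariance under surgery for Disc-structure spaces. The construction of $W$ is a standard step in Kreck's surgery theory \cite{Kreck}. Our contribution is the observation that, for this $W$, commutativity can do the work of the delooping.

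\subsection*{On the assumptions}
The manifold need not be orientable. Its dimension has to be even in Section~\ref{sec:stable} and in the last step of Section~\ref{sec:block}. The paper \cite{BKK} also treats mapping class groups in odd dimensions and derives variants of Theorem~\ref{thm:main}; we do not revisit these.

\section{Finiteness criteria for groups and spaces}\label{sec:criteria}

\subsection{Standard facts}
For brevity, we call a group \emph{small} if it has a polycyclic subgroup of finite index. Finite groups are small, and an abelian group is small exactly if it is finitely generated. We use the following facts, for which see \cite[Section 7.2]{Geoghegan}, \cite[\S1.3]{Serre}, and \cite[Section 2]{DDK}.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} Subgroups, quotients, and extensions of small groups are small. So if $G'\to G\to G''$ is exact and $G'$ and $G''$ are small, then $G$ is small.
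\item\label{F2} Small groups and arithmetic groups are of finite type. If a homomorphism $G\to G'$ has small kernel and image of finite index, then $G$ is of finite type if and only if $G'$ is.
\item\label{F3} A connected space is of finite type if its fundamental group is of finite type and its higher homotopy groups are finitely generated.
\item\label{F4} A connected finite complex with finite fundamental group has finitely generated homotopy groups. (Apply Serre's theorem to the universal cover.)
\end{enumerate}

\subsection{From homology to homotopy for nearly trivial actions}
Homology has integral coefficients unless others are displayed. We write $P^G$ and $P_G$ for the invariants and coinvariants of a $G$-module $P$.

\begin{lemma}\label{lem:hurewicz}\
\begin{enumerate}
\item Let $A$ be a central subgroup of a group $G$. If $G/A$ is of finite type and $H_1(G)$ is finitely generated, then $A$ is finitely generated.
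\item Let $X$ be a connected space such that $G=\pi_1(X)$ is of finite type. If $H_i(X)$ and $\pi_i(X)/\pi_i(X)^G$ are finitely generated for $2\le i\le k$, then so is $\pi_i(X)$ for $2\le i\le k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the exact sequence $H_2(G/A)\to A\to H_1(G)$ of a central extension.

For (ii), fix $i$, put $P=\pi_i(X)$, and assume inductively that $\pi_j(X)$ is finitely generated for $2\le j<i$. The Postnikov truncation $Y=\tau_{\le i-1}X$ is then of finite type by \ref{F3}. The pair $(Y,X)$ is $i$-connected with $\pi_{i+1}(Y,X)\cong P$, so the relative Hurewicz theorem gives $H_{i+1}(Y,X)\cong P_G$. This yields the first of the two exact sequences
\[H_{i+1}(Y)\lra P_G\lra H_i(X)\qquad\text{and}\qquad H_1(G;P/P^G)\lra P^G\lra P_G.\]
The second comes from applying $H_*(G;-)$ to $0\to P^G\to P\to P/P^G\to0$. The first shows that $P_G$ is finitely generated. So is $H_1(G;P/P^G)$, because $G$ is of finite type and $P/P^G$ is finitely generated. By the second sequence $P^G$ is finitely generated, and hence so is $P$.
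\end{proof}

\section{Finiteness properties of groups of pseudoisotopy classes}\label{sec:block}

In this section $M$ is a closed connected $d$-manifold with finite fundamental group $\pi$ and orientation character $w$. We write $\pi_0(\BlockDiff(M))$ for its group of diffeomorphisms modulo pseudoisotopy.

\begin{proposition}\label{prop:block}
The group $\pi_0(\BlockDiff(M))$ is of finite type.
\end{proposition}

\subsection{Recollections}
Let $E$ be the group of based homotopy classes of based self-equivalences of $M$ that induce the identity on $\pi$. Taking based lifts to the universal cover, $E$ acts on $H_*(\widetilde M;\bQ)$ by $\bQ[\pi]$-linear maps.

\begin{theorem}[Triantafillou]\label{thm:tri}
There are a linear algebraic group $\mathbf G$ over $\bQ$ and a homomorphism $j\colon E\to\mathbf G(\bQ)$ with finite kernel whose image is an arithmetic subgroup. The action of $E$ on $H_*(\widetilde M;\bQ)$ is pulled back along $j$ from an algebraic representation of $\mathbf G$.
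\end{theorem}

See \cite[Theorems 6 and 11]{Triantafillou}. The group $\mathbf G$ is the algebraic group of $\pi$-equivariant automorphisms of a truncated minimal model of $\widetilde M$, modulo those homotopic to the identity. The last assertion holds because cohomology is a subquotient of the model. These results are purely homotopy-theoretic, and are not affected by the gap in \cite{Triantafillou} found in \cite{BKK}.

An orthogonal representation $\rho\colon\pi\to\rO(m)$ defines a homomorphism $\rho_*\colon\Wh(\pi)\to\bR_{>0}$, which sends the class of an invertible matrix $a$ over $\bZ[\pi]$ to $|\det\rho(a)|$.

\begin{theorem}[Bass, Wall]\label{thm:basswall}
Let $\pi$ be a finite group and $w\colon\pi\to\{\pm1\}$ a homomorphism.
\begin{enumerate}
\item The common kernel of all the homomorphisms $\rho_*$ is a finite subgroup of $\Wh(\pi)$.
\item The groups $L^s_i(\bZ[\pi],w)$ are finitely generated, and are finite for odd $i$.
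\end{enumerate}
\end{theorem}

For (i), see \cite[\S6 and \S8]{Milnor}: $\Wh(\pi)$ is finitely generated and the common kernel is its torsion subgroup. For (ii), see \cite[Theorem 7.3]{WallV}, \cite[p.~2]{WallVI}, and \cite[Corollary 2]{Hausmann}. These sources use various decorations, which by the Rothenberg sequences change the $L$-groups only by finite groups.

Finally, we need two pieces of the surgery exact sequence \cite[Chapter 10]{WallBook}. The first is an exact sequence of groups
\begin{equation}\label{eq:surgery}
L^s_{d+2}(\bZ[\pi],w)\lra\pi_1\big(\hAut(M)/\BlockDiff(M)\big)\lra[\Sigma M_+,\rG/\rO].
\end{equation}
The second concerns the set $\mathcal S^s(M)$ of simple homotopy equivalences $f\colon M'\to M$ from closed $d$-manifolds, up to homotopy and precomposition with diffeomorphisms. The nonempty fibres of the normal invariant $\eta\colon\mathcal S^s(M)\to[M,\rG/\rO]$ are the orbits of an action of $L^s_{d+1}(\bZ[\pi],w)$, and the image of $\eta(f)$ in $[M,B\rO]$ is, up to sign, $TM-(f^{-1})^*TM'$.

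\subsection{Proof of Proposition~\ref{prop:block}}
The outer terms of \eqref{eq:surgery} are finitely generated abelian, so the middle one is small. It surjects onto the kernel of $\pi_0(\BlockDiff(M))\to\pi_0(\hAut(M))$, so by \ref{F2} it suffices to show that the image of this map is of finite type. As $\pi$ is finite, $E\to\pi_0(\hAut(M))$ has finite kernel and image of finite index. By \ref{F2} again, it suffices to show that
\[\Delta=\{f\in E\mid f\text{ is freely homotopic to a diffeomorphism}\}\]
is of finite type. We do so in three steps.

\smallskip\noindent\emph{Step 1: torsion is visible in homology.}
Whitehead torsion is a homomorphism $\tau\colon E\to\Wh(\pi)$, by the composition formula and because $E$ acts trivially on $\pi$. Given $\rho\colon\pi\to\rO(m)$, let $C=\bR^m\otimes_{\bZ[\pi]}C_*(\widetilde M)$ be the twisted cellular chain complex. Its homology is $H=\bR^m\otimes_{\bQ[\pi]}H_*(\widetilde M;\bQ)$. We claim that for $f\in E$
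\begin{equation}\label{eq:torsion}
\rho_*\tau(f)=|\chi_\rho(f)|,\qquad\text{where}\quad\chi_\rho(f)=\prod\nolimits_i\det(f_*\colon H_i\to H_i)^{(-1)^i}
\end{equation}
(compare \cite{Gersten}). Indeed, the left side is the absolute value of the torsion of the chain equivalence $C\to C$ induced by $f$. As we work over a field, $C$ is the sum of $H$ and a contractible complex, and this equivalence is chain homotopic to the automorphism $f_*\oplus\mathrm{id}$. Torsion is invariant under chain homotopy, and the torsion of a chain automorphism is the alternating product of its determinants. This proves \eqref{eq:torsion}.

\smallskip\noindent\emph{Step 2: a group of finite type containing $\Delta$.}
Let $E'\le E$ consist of those $f$ that fix the rational Pontryagin classes of $M$ and satisfy $\chi_\rho(f)^2=1$ for all $\rho$. Since $H^*(M;\bQ)$ injects into $H^*(\widetilde M;\bQ)$, these conditions amount to real polynomial equations in the entries of the matrix by which $f$ acts on $H_*(\widetilde M;\bQ)$. By Theorem~\ref{thm:tri}, the equations continue to hold on the Zariski closure $\mathbf G'\le\mathbf G$ of $j(E')$, so
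\[j(E')=j(E)\cap\mathbf G'.\]
As the closure of a group of rational points, $\mathbf G'$ is an algebraic group defined over $\bQ$. Hence $j(E')$ is an arithmetic subgroup of $\mathbf G'$, and $E'$ is of finite type by \ref{F2}. By \eqref{eq:torsion} and Theorem~\ref{thm:basswall}(i), $\tau(E')$ is finite, so $E''=E'\cap\ker(\tau)$ is of finite type too. Diffeomorphisms are simple and preserve Pontryagin classes, so $\Delta\le E''$ by \eqref{eq:torsion}.

\smallskip\noindent\emph{Step 3: the index is finite.}
Two elements $f,f'\in E''$ define the same class in $\mathcal S^s(M)$ exactly if $f^{-1}f'\in\Delta$, so $E''/\Delta$ is a subset of $\mathcal S^s(M)$. For $f\in E''$, the bundle $TM-(f^{-1})^*TM$ has trivial rational Pontryagin classes, so it lies in the finite torsion subgroup of $[M,B\rO]$. The homomorphism $[M,\rG/\rO]\to[M,B\rO]$ has finite kernel, as the homotopy groups of $\rG$ are finite. Thus $\eta$ takes only finitely many values on $E''/\Delta$. Its fibres are finite by Theorem~\ref{thm:basswall}(ii), since $d+1$ is odd. So $E''/\Delta$ is finite, and $\Delta$ is of finite type.\qed

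\section{Finiteness properties of moduli spaces of large genus}\label{sec:stable}

Let $\theta\colon B\to B\rO(d)$ be a fibration with $B$ connected and with fibre $F$, and let $\gamma$ be the universal bundle over $B\rO(d)$. A \emph{$\theta$-structure} on a $d$-manifold $W$ is a point $\ell$ in the space $\Bun(TW,\theta^*\gamma)$ of bundle maps, that is, of maps which are linear isomorphisms on fibres. This space is weakly equivalent to the space of lifts along $\theta$ of a classifying map for $TW$. We call $\ell$ \emph{$k$-connected} if the underlying map $W\to B$ is. We write
\[\BDiff^\theta(W)_\ell\subset\Bun(TW,\theta^*\gamma)\hq\Diff(W)\]
for the component of $\ell$ in the homotopy quotient, and $\MT\theta$ for the Thom spectrum of $-\theta^*\gamma$.

\begin{theorem}[Galatius--Randal-Williams, Friedrich]\label{thm:grw}
Assume that $\pi_1(B)$ is finite and $\pi_n(F)=0$. For each $k$ there is a $g$ with the following property. If a closed connected $d$-manifold $W$ contains $g$ disjoint copies of $S^n\times S^n\setminus\mathrm{int}(D^d)$, and $\ell$ is an $n$-connected $\theta$-structure on $W$, then
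\[H_i(\BDiff^\theta(W)_\ell)\cong H_i(\Omega^\infty_0\MT\theta)\qquad\text{for }i\le k.\]
\end{theorem}

This combines \cite{GRWI,GRWII} with \cite{Friedrich}; see \cite[Theorem 12.4.1 and Section 12.4.7]{GRWGuide}. The condition $\pi_n(F)=0$ only serves to make $\ell$ automatically admissible on each of the $g$ copies \cite[Section 12.3.2]{GRWGuide}. Rather than adapt $\theta$ to a given manifold, we choose a very simple $\theta$ and adapt the manifold.

\begin{proposition}\label{prop:model}
Let $M$ be a closed connected $d$-manifold with finite fundamental group, and let $k\ge1$. There are a fibration $\theta$, a manifold $W$, and an $n$-connected $\theta$-structure $\ell$ on $W$ such that
\begin{enumerate}
\item $W$ arises from $M$ by finitely many surgeries on spheres of dimensions $2,\dots,n-1$,
\item $\Bun(TW,\theta^*\gamma)$ has finitely many components, each with finite fundamental group and trivial higher homotopy groups,
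\item $H_i(\BDiff^\theta(W)_\ell)$ is finitely generated for $i\le k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take the Moore--Postnikov factorisation $M\to B'\to B\rO$ of the stable tangent bundle in which the first map is $2$-connected and the second is a fibration that is injective on $\pi_2$ and bijective on $\pi_i$ for $i>2$. Its fibre $F$ has finitely many components, each with finite fundamental group and trivial higher homotopy groups. Let $\theta\colon B\to B\rO(d)$ be the pullback of this fibration. Both $B$ and $B'$ have finite fundamental group and finitely generated higher homotopy groups. Property (ii) holds for every compact $W$, by induction over its cells, since it holds for $F$.

Next we perform surgery below the middle dimension \cite[Theorems 1.1 and 1.2]{WallBook}, \cite[Section 3]{Kreck}. Suppose that a lift $f\colon M'\to B'$ of the stable tangent bundle of a closed $d$-manifold is $i$-connected, where $2\le i<n$. The relative group $\pi_{i+1}(f)$ is finitely generated by \ref{F4}. Any of its elements can be killed by a surgery on an $i$-sphere over which the lift extends. The new lift is again $i$-connected, and its relative group in degree $i+1$ is a quotient of the old one. So finitely many such surgeries make the lift $(i+1)$-connected. Starting from $M$, we arrive at an $n$-connected lift $M'\to B'$. Since $B\to B'$ is $d$-connected, this gives an $n$-connected $\theta$-structure on $M'$.

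Choose $g$ as in Theorem~\ref{thm:grw} and put $W=M'\sharp(S^n\times S^n)^{\sharp g}$. This arises from $M'$ by $g$ surgeries on trivial $(n-1)$-spheres, so (i) holds. It is also obtained from $M'_\circ=M'\setminus\mathrm{int}(D^d)$ by attaching handles of index $n$ and $d$. As $\pi_{n-1}(F)$ and $\pi_{d-1}(F)$ vanish, the $\theta$-structure on $M'_\circ$ extends to a $\theta$-structure $\ell$ on $W$. It is $n$-connected because $M'_\circ\to B$ is $n$-connected and $M'_\circ\to W$ is $(n-1)$-connected.

By \ref{F3}, $B$ is of finite type. Hence $\MT\theta$ is bounded below with finitely generated homology groups, and so it has finitely generated homotopy groups. By \ref{F3} again, $\Omega^\infty_0\MT\theta$ is of finite type. Theorem~\ref{thm:grw} now gives (iii).
\end{proof}

\section{Finiteness properties of spaces of embeddings}\label{sec:emb}

In this section $M$ is a closed connected $d$-manifold, and $V\subset M$ is a compact submanifold of codimension zero with handle dimension $h\le d-3$. Here the \emph{handle dimension} is the least $h$ such that $V$ can be built from the empty set using handles of index at most $h$.

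\subsection{Recollections}

\begin{theorem}[Goodwillie--Klein--Weiss]\label{thm:calculus}
There is a tower $\cdots\to T_2\to T_1$ of spaces under $\Emb(V,M)$ with the following properties.
\begin{enumerate}
\item The map $\Emb(V,M)\to T_r$ is $(r(d-2-h)+1-h)$-connected.
\item The map $\Emb(V,M)\to T_1$ is equivalent to the derivative $\Emb(V,M)\to\Bun(TV,TM)$.
\item For $r\ge2$, the homotopy fibre of $T_r\to T_{r-1}$ over the image of the inclusion is equivalent to a space of sections, prescribed on a subcomplex, of a fibration over a finite complex. The fibres of this fibration are total homotopy fibres of the cube of configuration spaces $S\mapsto\Emb(S,M)$, $S\subset\{1,\dots,r\}$.
\end{enumerate}
\end{theorem}

See \cite[Section 2]{GoodwillieWeiss} and \cite{GoodwillieKlein} for (i), and \cite{WeissCalculus} for the rest. For the finite pair in (iii), one may take the complement of an open regular neighbourhood of the fat diagonal in $V^r/\Sigma_r$, together with its frontier.

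A \emph{concordance embedding} of $V$ in $M$ is an embedding $e\colon V\times[0,1]\to M\times[0,1]$ that is the inclusion near $V\times\{0\}$ and satisfies $e^{-1}(M\times\{t\})=V\times\{t\}$ for $t=0,1$.

\begin{theorem}[Hudson]\label{thm:hudson}
The space $\mathrm{CE}(V,M)$ of concordance embeddings is connected.
\end{theorem}

This is \cite[Theorem 2.1 and Addendum 2.1.2]{Hudson}, in the formulation of \cite[Section 2.5]{GKK}.

\subsection{Homotopy groups of spaces of embeddings}

\begin{proposition}\label{prop:emb}
If $\pi_1(M)$ is finite, then $\pi_k(\Emb(V,M),\mathrm{inc})$ is small for all $k\ge1$.
\end{proposition}

\begin{proof}
Let $\mathcal C$ be the class of spaces whose homotopy groups in positive degrees are small at every basepoint. By \ref{F1}, $\mathcal C$ contains the homotopy fibres of any map between its members. So it is closed under taking loop spaces and total homotopy fibres of cubes. It also contains the total space of any fibration whose base and fibres lie in $\mathcal C$. Now consider a fibration over a finite complex with fibres in $\mathcal C$. Its space of sections prescribed on a subcomplex lies in $\mathcal C$ by induction over the cells, since the space of extensions of a section over an $i$-cell is empty or an $i$-fold loop space of a fibre.

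The frame bundle $\Fr(TM)$ and the configuration spaces $\Emb(S,M)$ are homotopy equivalent to finite complexes. As $d\ge3$, their fundamental groups are finite; for the latter, general position gives $\pi_1(M)^S$. So they lie in $\mathcal C$ by \ref{F4}. The space $T_1\simeq\Bun(TV,TM)$ is the space of sections of a bundle over $V$ with fibre $\Fr(TM)$, so it lies in $\mathcal C$. So do the homotopy fibres in Theorem~\ref{thm:calculus}(iii). By induction on $r$, the groups $\pi_k(T_r,\mathrm{inc})$ are small for $k\ge1$, and for large $r$ they agree with $\pi_k(\Emb(V,M),\mathrm{inc})$.
\end{proof}

\section{Finiteness properties of classifying spaces of diffeomorphism groups}\label{sec:proof}

For a compact manifold $N$, let $\Diff_\partial(N)$ be the group of diffeomorphisms that are the identity near $\partial N$. Let $C(N)$ be the group of diffeomorphisms of $N\times[0,1]$ that are the identity near $N\times\{0\}\cup\partial N\times[0,1]$. Restriction to $N\times\{1\}$ maps $C(N)$ to $\Diff_\partial(N)$, and we put
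\[A_1(N)=\mathrm{im}\big(\pi_0(C(N))\to\pi_0(\Diff_\partial(N))\big),\qquad A_k(N)=\pi_{k-1}(\Diff_\partial(N))\quad\text{for }k\ge2.\]
For closed $M$, we thus have $A_k(M)=\pi_k(\BDiff(M))$ for $k\ge2$, and an extension
\begin{equation}\label{eq:extension}
1\lra A_1(M)\lra\pi_0(\Diff(M))\lra\pi_0(\BlockDiff(M))\lra1.
\end{equation}
The group $\pi_0(\Diff(M))$ acts on each $A_k(M)$ by conjugation; for $k\ge2$ this is the usual action of $\pi_1(\BDiff(M))$ on $\pi_k(\BDiff(M))$. We shall show that all the groups $A_k(M)$ are small.

\subsection{Invariance under surgery}

\begin{lemma}\label{lem:compare}
Let $M$ be a closed connected $d$-manifold with finite fundamental group. Let $V\subset M$ be a compact submanifold of codimension zero and handle dimension at most $d-3$, and put $N=M\setminus\mathrm{int}(V)$. Then the map $A_k(N)\to A_k(M)$ given by extension by the identity has small kernel for $k\ge1$, has small cokernel for $k\ge2$, and is onto for $k=1$.
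\end{lemma}

\begin{proof}
Isotopy extension gives fibre sequences
\[\Diff_\partial(N)\lra\Diff(M)\lra\Emb(V,M)\qquad\text{and}\qquad C(N)\lra C(M)\lra\mathrm{CE}(V,M).\]
By the first, the kernel is a subquotient of $\pi_k(\Emb(V,M),\mathrm{inc})$, and for $k\ge2$ the cokernel is a subgroup of $\pi_{k-1}(\Emb(V,M),\mathrm{inc})$. These groups are small by Proposition~\ref{prop:emb}. By the second sequence and Theorem~\ref{thm:hudson}, $\pi_0(C(N))\to\pi_0(C(M))$ is onto, and hence so is $A_1(N)\to A_1(M)$.
\end{proof}

\begin{corollary}\label{cor:surgery}
Let $M$ be as in Lemma~\ref{lem:compare}, and let $M'$ arise from $M$ by surgery on an $i$-sphere with $2\le i\le d-3$. Then $M'$ is connected with $\pi_1(M')\cong\pi_1(M)$, and $A_k(M)$ is small if and only if $A_k(M')$ is.
\end{corollary}

\begin{proof}
We have $M=N\cup(S^i\times D^{d-i})$ and $M'=N\cup(D^{i+1}\times S^{d-i-1})$ for the same $N$. The two added pieces have handle dimensions $i$ and $d-i-1$, both at most $d-3$. Dually, $M$ and $M'$ arise from $N$ by attaching handles of index at least $3$, which gives the first claim. By Lemma~\ref{lem:compare} and \ref{F1}, each of $A_k(M)$ and $A_k(M')$ is small if and only if $A_k(N)$ is.
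\end{proof}

\subsection{Disjoint supports}

\begin{lemma}\label{lem:commute}
Let $W$ be a closed connected $d$-manifold with finite fundamental group and a $3$-connected $\theta$-structure $\ell$. Let $\Gamma\le\pi_0(\Diff(W))$ be the stabiliser of $[\ell]\in\pi_0(\Bun(TW,\theta^*\gamma))$. Then $\Gamma$ centralises $A_1(W)$, and $A_k(W)/A_k(W)^\Gamma$ is finitely generated for $k\ge2$.
\end{lemma}

\begin{proof}
Choose a handle decomposition of $W$ and let $N$ be the union of the handles of index at most $2$. Turning the other handles upside down shows that $W\setminus\mathrm{int}(N)$ has handle dimension at most $d-3$. By Lemma~\ref{lem:compare}, it therefore suffices to show that $\Gamma$ acts trivially on the image of $A_k(N)\to A_k(W)$ for all $k\ge1$.

Consider the maps given by taking derivatives and by composing with $\ell$,
\[\pi_0(\Emb(N,W))\lra\pi_0(\Bun(TN,TW))\lra\pi_0(\Bun(TN,\theta^*\gamma)).\]
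The first is bijective by Theorem~\ref{thm:calculus} with $r=1$ and $h\le2$, since $d-5\ge1$. The second is induced on sections by a map of bundles over $N$ that is $\Fr(TW)\to\Fr(\theta^*\gamma)$ on fibres. The latter map is a pullback of $W\to B$, hence $3$-connected. As $N$ is homotopy equivalent to a $2$-complex, the second map is bijective too.

For $[\phi]\in\Gamma$, the embedding $\phi|_N$ and the inclusion have the same image on the right, so they are isotopic. By isotopy extension, we may choose the representative $\phi$ to be the identity on $N$. It then commutes with every diffeomorphism supported in $N$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Assume first that $M$ is connected, and fix $k\ge1$. We claim that $A_k(M)$ is small. Choose $\theta$, $W$, and $\ell$ as in Proposition~\ref{prop:model}. By Corollary~\ref{cor:surgery}, $W$ is connected with finite fundamental group, and it suffices to show that $A_k(W)$ is small. As $n\ge3$, Lemma~\ref{lem:commute} applies to $(W,\ell)$. Let $\Gamma$ be as in that lemma and put $X=\BDiff^\theta(W)_\ell$. In view of Proposition~\ref{prop:model}(ii), the long exact sequence of
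\[\Bun(TW,\theta^*\gamma)\lra\Bun(TW,\theta^*\gamma)\hq\Diff(W)\lra\BDiff(W),\]
based at $\ell$, shows the following.
\begin{enumerate}[label=(\alph*)]
\item $\Gamma$ has finite index in $\pi_0(\Diff(W))$, and $\pi_1(X)$ maps onto $\Gamma$ with finite kernel.
\item For $i\ge2$, the $\pi_1(X)$-equivariant map $\pi_i(X)\to A_i(W)$ is injective with finite cokernel.
\end{enumerate}

The subgroup $A=\Gamma\cap A_1(W)$ is central in $\Gamma$ by Lemma~\ref{lem:commute}. By (a) and \eqref{eq:extension}, $\Gamma/A$ has finite index in $\pi_0(\BlockDiff(W))$, so it is of finite type by Proposition~\ref{prop:block}. The group $H_1(\Gamma)$ is a quotient of $H_1(X)$, so it is finitely generated by Proposition~\ref{prop:model}(iii). Lemma~\ref{lem:hurewicz}(i) now shows that the abelian group $A$ is finitely generated. It has finite index in $A_1(W)$, so $A_1(W)$ is small. Moreover, $\Gamma$ and $\pi_1(X)$ are of finite type by \ref{F2}.

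Now let $2\le i\le k$. By (a) and (b), $\pi_i(X)/\pi_i(X)^{\pi_1(X)}$ embeds in $A_i(W)/A_i(W)^\Gamma$, which is finitely generated by Lemma~\ref{lem:commute}. The group $H_i(X)$ is finitely generated by Proposition~\ref{prop:model}(iii). So Lemma~\ref{lem:hurewicz}(ii) shows that $\pi_i(X)$ is finitely generated, and by (b) so is $A_i(W)$. This proves the claim.

Thus $\pi_k(\BDiff(M))=A_k(M)$ is finitely generated for all $k\ge2$. Since $A_1(M)$ is small, $\pi_1(\BDiff(M))=\pi_0(\Diff(M))$ is of finite type by \eqref{eq:extension}, Proposition~\ref{prop:block}, and \ref{F2}.

If $M$ has components $M_1,\dots,M_m$, then $\prod_i\Diff(M_i)$ is an open subgroup of finite index in $\Diff(M)$, so both conclusions hold for $M$ as well. In every case, all homotopy groups of $\BDiff(M)$ are of finite type by \ref{F2}, and $\BDiff(M)$ is of finite type by \ref{F3}.\qed

\end{document}
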